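\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\He}{\mathrm{He}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Maximal binary codes with $s$ distances]{On the size of maximal binary codes with any fixed number of distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $s\ge2$ and all sufficiently large $n$, the largest binary code of length $n$ with $s$ distances has exactly $\binom ns+\binom n{s-2}+\binom n{s-4}+\cdots$ words. This folklore conjecture was previously known for $s=2$ and $s=3$.
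\end{abstract}
\maketitle

\section{Introduction}

A finite subset of a metric space $\mathcal M$ is an \emph{$s$-distance set} if the distances between its distinct points take exactly $s$ values. We write $A(\mathcal M,s)$ for the largest size of such a set. For Euclidean space the study of this quantity goes back to Einhorn and Schoenberg \cite{ES66}, and for the sphere to Delsarte, Goethals, and Seidel \cite{DGS77}. The spherical problem with $s=2$ has been solved in most dimensions \cite{GY18}, but few exact values are known for larger $s$.

This paper concerns the binary Hamming space $\cH_2^n$, whose $s$-distance sets are called \emph{$s$-codes}. Delsarte \cite{D73} showed that $A(\cH_2^n,s)\le\sum_{j\le s}\binom nj$. In the other direction, for $n\ge2s$ the words of weights $s,s-2,s-4,\dots$ form an $s$-code of size
\[
B(n,s):=\sum_{j=0}^{\lfloor s/2\rfloor}\binom n{s-2j}=\sum_{j=0}^s\binom{n-1}j .
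\]
A folklore conjecture, recorded in \cite{DGLOZ25,DHY26}, asserts that this code is optimal when $s\ge2$ is fixed and $n$ is large.

Barg and Musin \cite{BM11} and Musin and Nozaki \cite{MN11} verified the formula for $s\le4$ in finite ranges of lengths, including $10\le n\le47$ for $s=4$. Barg, Glazyrin, Kao, Lai, Tseng, and Yu \cite{BGKLTY24} proved it for $s=2$ and all $n\ge6$. Dong, Gao, Liu, Ouyang, and Zhou \cite{DGLOZ25} proved the upper bound when the distances themselves are fixed and $n$ grows. Recently Djaljapayan, Huang, and Yu \cite{DHY26} settled the case $s=3$ for all $n\ge24$. They also obtained the upper bound for every $s$ when $n\ge4s$ and the distances add up to more than $s(n+2)/2$. Our main result is the conjecture in full.

\begin{theorem}\label{thm:main}
For every $s\ge2$ there is $n_0(s)$ such that $A(\cH_2^n,s)=B(n,s)$ for all $n\ge n_0(s)$.
\end{theorem}

In view of \cite{BGKLTY24,DHY26} we need only treat $s\ge4$. The proof has two parts. In Section~\ref{sec:main} we show that the distances of a code with more than $B(n,s)$ words add up to at least $sn/2-O(1)$. In Section~\ref{sec:exc} we rule out such codes by proving a stronger bound.

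\begin{theorem}\label{thm:sum}
Let $s\ge4$ and $\kappa\ge0$. If $n$ is large enough in terms of $s$ and $\kappa$, then every $s$-code in $\cH_2^n$ whose distances satisfy $d_1+\dots+d_s\ge sn/2-\kappa$ has fewer than $\binom ns$ words.
\end{theorem}

The idea is that the inner products of a larger code would have to lie very close to the zeros of the Hermite polynomial of degree $s$, scaled by $\sqrt n$, and integers cannot do this. The use of Hermite zeros to exclude extremal configurations goes back to Bannai's work on tight designs \cite{B77}. In our setting the code is not known to be a design, and most of the work lies in establishing the approximation.

\begin{remark}
The proof uses the theorems of Schmidt and Siegel on Diophantine approximation and integral points, so it gives no explicit value of $n_0(s)$ for $s\ge4$. We also do not classify the codes of size $B(n,s)$.
\end{remark}

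The even-weight code of length $2s+1$ and the dual Golay code of length $23$ exceed $B(n,s)$. The results quoted above suggest the following sharp form of Theorem~\ref{thm:main}, which we do not prove.

\begin{conjecture}
$A(\cH_2^n,s)=B(n,s)$ whenever $s\ge2$, $n\ge2s+2$, and $(n,s)\ne(23,3)$.
\end{conjecture}

\section{The harmonic bound and its refinements}

\subsection{The harmonic bound}
Identify $\cH_2^n$ with $\{\pm1\}^n$. Let $C$ be an $s$-code of size $N$ with distances $d_1<\dots<d_s$. Its inner products $x\cdot y$, $x\ne y$, are the numbers $\alpha_i=n-2d_i$.

Put $\chi_S(x)=\prod_{i\in S}x_i$. Let $\cL_j$ be the Euclidean space with orthonormal basis $\{\chi_S:|S|=j\}$. The Krawtchouk polynomials are defined by $K_j(x\cdot y)=\sum_{|S|=j}\chi_S(x)\chi_S(y)$. The polynomials $P_j=j!\,K_j$ are monic, have integer coefficients, and satisfy
\begin{equation}\label{eq:rec}
P_{j+1}(t)=tP_j(t)-j(n-j+1)P_{j-1}(t).
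\end{equation}
Write
\[
F(t)=\prod_{i=1}^s(t-\alpha_i)=s!\sum_{j=0}^sc_jK_j(t).
\]
Then $c_s=1$ and all the numbers $s!\,c_j$ are integers. Comparing coefficients gives
\begin{gather}
sc_{s-1}=-\sum_i\alpha_i=2\sum_id_i-sn,\label{eq:p1}\\
\sum_i\alpha_i^2=s^2c_{s-1}^2+s(s-1)(n-2c_{s-2})-4\binom s3.\label{eq:p2}
\end{gather}

For real functions on $C$ put
\[
\langle u,v\rangle_C=\frac1N\sum_{x\in C}u(x)v(x),\qquad
\hat v_j=\sum_{|S|=j}\langle v,\chi_S\rangle_C\,\chi_S\in\cL_j .
\]
The operator $G_j:v\mapsto\hat v_j|_C$ has matrix $(N^{-1}K_j(x\cdot y))_{x,y\in C}$. Since $F$ vanishes at the $\alpha_i$,
\begin{equation}\label{eq:key}
\sum_{j=0}^sc_jG_j=\lambda I,\qquad\text{where }\lambda=\frac{\prod_i(n-\alpha_i)}{s!\,N}>0 .
\end{equation}
Equivalently,
\begin{equation}\label{eq:form}
\lambda\langle u,v\rangle_C=\sum_{j=0}^sc_j\langle\hat u_j,\hat v_j\rangle .
\end{equation}
By \eqref{eq:form}, a function $v$ with $\hat v_j=0$ whenever $c_j>0$ must vanish. This is the improved harmonic bound.

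\begin{theorem}[\cite{D73,NS10}]\label{thm:harm}
$N\le\sum_{j:\,c_j>0}\binom nj$. In particular, a code with at most $r$ distances has $O(n^r)$ words.
\end{theorem}

We also need the integrality conditions of Larman--Rogers--Seidel type.

\begin{lemma}[cf.\ \cite{LRS77,MN11}]\label{lem:LRS}
If $N>\sum_{j<s}\binom nj$, then the numbers $\ell_i=\prod_{j\ne i}(n-\alpha_j)/(\alpha_i-\alpha_j)$ are integers.
\end{lemma}

\begin{proof}
The matrix with entries $\prod_{j\ne i}(x\cdot y-\alpha_j)/(\alpha_i-\alpha_j)$, $x,y\in C$, has rank at most $\sum_{j<s}\binom nj$. It equals $\ell_iI$ plus a $0/1$ matrix. So $-\ell_i$ is a rational eigenvalue of an integer matrix.
\end{proof}

From now on $s\ge4$ is fixed. Both of our theorems are proved by contradiction, so \emph{we consider a sequence of $s$-codes with $n\to\infty$ and $N\ge\binom ns$.} By Theorem~\ref{thm:harm}, $N=\binom ns(1+O(1/n))$. Implied constants may depend on $s$ and on the sequence, $X\lesssim Y$ means $X=O(Y)$, and we pass to subsequences freely. In particular, we assume that the limits $a_i=\lim\alpha_i/n$ exist.

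\subsection{Moment matrices}
Let $\mu(U)=N^{-1}\sum_{x\in C}\chi_U(x)$, and put
\[
M_{ab}=\big(\mu(S\triangle T)\big)_{|S|=a,\,|T|=b},\qquad M_a=M_{aa}.
\]
If $p\in\cL_b$ and $v=p|_C$, then $\hat v_a=M_{ab}p$. The matrices $M_a$ and $G_a$ are positive semidefinite, have trace $\binom na$, and have the same nonzero eigenvalues with the same multiplicities.

We write $\|X\|_F$ for the Frobenius norm, $\|X\|_1$ for the sum of the singular values, and $X_+$ for the positive part of a symmetric matrix. The function $X\mapsto\tr X_+$ is convex, and it is monotone for the semidefinite order $\preceq$. The next two lemmas pass information on small and on large eigenvalues to lower degrees.

\begin{lemma}\label{lem:low}
Let $b\le s$, and let $\theta>0$ be an eigenvalue of $M_b$ of multiplicity $\binom nb-O(n^{b-1})$. Then $\tr(\theta I-M_a)_+=O(\theta n^{a-1})$ for all $a\le b$.
\end{lemma}

\begin{proof}
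We have $\theta I-M_b\preceq\theta\Pi$, where $\Pi$ is an orthogonal projection of rank $O(n^{b-1})$. By averaging, there is a $(b-a)$-set $U$ such that the diagonal entries of $\Pi$ indexed by the sets containing $U$ have sum $O(n^{a-1})$. The corresponding principal submatrix $M'$ of $M_b$ satisfies $\tr(\theta I-M')_+=O(\theta n^{a-1})$.

But $M'$ is also the principal submatrix of $M_a$ on the sets disjoint from $U$, which omits $O(n^{a-1})$ indices. By interlacing, and since $M_a\succeq0$, restoring one index increases $\tr(\theta I-\,\cdot\,)_+$ by at most $\theta$.
\end{proof}

\begin{lemma}\label{lem:high}
Put $w_a(\tau)=\tr(G_a-\tau I)_+$ for $\tau\ge0$. If $n\ge2a+2$, then $w_a(2\tau)\le\frac{2(a+1)}n\,w_{a+1}(\tau)$.
\end{lemma}

\begin{proof}
Let $M^{(i)}$ be the principal submatrix of $M_{a+1}$ on the sets containing $i$. Since $M_{a+1}\preceq\tau I+(M_{a+1}-\tau I)_+$, we have
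\[
\sum_i\tr(M^{(i)}-\tau I)_+\le(a+1)\,w_{a+1}(\tau).
\]
The matrix $M^{(i)}$ has the same nonzero spectrum as the matrix on $C$ with entries $N^{-1}\sum_{|S|=a,\,i\notin S}\chi_S(x)\chi_S(y)$. The average of the latter matrices over $i$ is $(1-a/n)G_a\succeq G_a/2$. The claim follows by convexity.
\end{proof}

\begin{corollary}\label{cor:trace}
We have $\lambda\le1+O(1/n)$ and $c_{s-1}\le1+O(1/n)$. Moreover, with $\delta=n^{-1}+|1-\lambda|$,
\[
\|M_a-I\|_1=O(\delta n^a),\qquad\|M_{a,a-1}\|_1=O(\delta n^a)\qquad(1\le a\le s).
\]
\end{corollary}

\begin{proof}
If $\hat v_j=0$ for all $j<s$, then $G_sv=\lambda v$ by \eqref{eq:key}. So Lemma~\ref{lem:low} applies with $b=s$ and $\theta=\lambda$. The case $a=0$ gives the bound on $\lambda$.

Suppose that $c_{s-1}>0$. If $\hat v_j=0$ for $j\le s-2$, then $c_{s-1}\|\hat v_{s-1}\|^2\le\lambda\|v\|_C^2$ by \eqref{eq:form}. Hence all but $O(n^{s-2})$ eigenvalues of $M_{s-1}$ are at most $\lambda/c_{s-1}$. The case $a=s-1$ of Lemma~\ref{lem:low} now bounds $c_{s-1}$.

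Finally, Lemma~\ref{lem:low} gives $\tr(I-M_a)_+=O(\delta n^a)$. By interlacing, the same bound holds for the positive semidefinite matrix
$M=\left(\begin{smallmatrix}M_a&M_{a,a-1}\\M_{a-1,a}&M_{a-1}\end{smallmatrix}\right)$.
As $\tr(I-M)=0$, we get $\|M-I\|_1=O(\delta n^a)$, and the same is true of each block of $M-I$.
\end{proof}

\subsection{Splitting along a coordinate}
For $s=3$, it is shown in \cite[Section~4]{DHY26} that $N\le B(n,s)$ unless two consecutive coefficients $c_j$ coincide. The proof there multiplies $F(x\cdot y)$ by $1-\tau x_iy_i$. We use a version of that argument which also gives information when coefficients do coincide.

Put $c_{s+1}=0$ and
\[
q_j=c_j-c_{j+1},\qquad Z=\{0\le j\le s:q_j=0\},\qquad z=\sum_{j\in Z}\binom{n-1}j .
\]
Fix a coordinate $i$. Let $\cV=\bigoplus_{j\le s}\cL_j'$, where $\cL'_j\subset\cL_j$ consists of the polynomials not involving $x_i$. Thus $\dim\cV=B(n,s)$. Equip $\cV$ with the form $Q(g,g')=\sum_jq_j\langle g_j,g'_j\rangle$. Its radical $\cZ=\bigoplus_{j\in Z}\cL'_j$ has dimension $z$.

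Let $\pi(u)$ be the orthogonal projection of $\sum_{j\le s}\hat u_j$ onto $\cV$. Put $C^\pm=\{x\in C:x_i=\pm1\}$, and let $V^\pm$ be the image under $\pi$ of the functions supported on $C^\pm$. Below, $\perp$ refers to $Q$.

\begin{lemma}\label{lem:split}
Suppose that $N>B(n,s)$.
\begin{itemize}
\item[(a)] $\dim(V^+\cap\cZ)+\dim(V^-\cap\cZ)>z$. In particular, $Z\ne\emptyset$.
\item[(b)] The restriction of $Q$ to $(V^+)^\perp\times(V^-)^\perp$ has rank at most $z$.
\end{itemize}
\end{lemma}

\begin{proof}
If $u,u'$ are supported on $C^\epsilon,C^{\epsilon'}$, then \eqref{eq:form} reads
\[
\lambda\langle u,u'\rangle_C=\sum_j(c_j+\epsilon\epsilon'c_{j+1})\langle\pi(u)_j,\pi(u')_j\rangle .
\]
Hence $\dim V^\pm=|C^\pm|$ and $Q(V^+,V^-)=0$. The images of $V^+$ and $V^-$ in the nondegenerate space $\cV/\cZ$ therefore have total dimension at most $B(n,s)-z$. This gives (a).

For (b), note that $V^-\subset(V^+)^\perp$ pairs trivially with $(V^-)^\perp$. So the rank is at most $\dim(V^+)^\perp-|C^-|\le B(n,s)+z-N$.
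\end{proof}

\begin{lemma}\label{lem:pure}
Suppose that $N>B(n,s)$, and let $k=\max Z$. Then $c_k=c_{k+1}>0$, and $\lambda/c_{k+1}$ is an eigenvalue of $M_{k+1}$ of multiplicity at least $\frac14\binom n{k+1}$ for large $n$.
\end{lemma}

\begin{proof}
Note that $k<s$ because $q_s=1$. Let $\mathcal K$ be the space of functions $u$ on $C$ with $\hat u_j=0$ for all $j\le s$ other than $k$ and $k+1$.

Fix $i$. Since $\cL_k'$ has codimension $O(n^{k-1})$ in $\cZ$, Lemma~\ref{lem:split}(a) gives a sign $\epsilon$ with $\dim(V^\epsilon\cap\cL'_k)\ge\frac13\binom{n-1}k$. If $u$ is supported on $C^\epsilon$ and $\pi(u)=h\in\cL_k'$, then $u\in\mathcal K$ and $\hat u_{k+1}=\epsilon x_ih$. So, for any fixed order of the monomials, the space $\{\hat u_{k+1}:u\in\mathcal K\}$ has at least $\frac13\binom{n-1}k$ leading monomials divisible by $x_i$.

This holds for every $i$, and each monomial involves $k+1$ variables. Hence $\dim\mathcal K\ge\frac13\binom n{k+1}$. The functions $u\in\mathcal K$ with $\hat u_k=0$ form a subspace of codimension at most $\binom nk$. By \eqref{eq:key} they satisfy $c_{k+1}G_{k+1}u=\lambda u$.
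\end{proof}

\section{The maximum size of $s$-codes: A proof of Theorem \ref{thm:main}}\label{sec:main}

We first use spherical codes to restrict the limits $a_i$. We then bound the sum of the distances, which reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:sum}.

\subsection{Bounds from spherical codes}

\begin{theorem}[{\cite[Theorem 1.4]{BDKS18}}]\label{thm:BDKS}
For every $\beta\in(0,1]$ and $r$ there is a constant $c_{\beta,r}$ with the following property. A set of unit vectors in $\mathbb R^n$ whose pairwise inner products lie in $[-1,-\beta]\cup\{t_1,\dots,t_r\}$, where the $t_j<1$ are arbitrary, has at most $c_{\beta,r}n^r$ elements.
\end{theorem}

The case $r=0$ is the classical bound $1+1/\beta$.

\begin{proposition}\label{prop:macro}
All the limits $a_i$ are nonnegative. If at least two of them are zero, then all of them are zero.
\end{proposition}

\begin{proof}
Let $m$ of the $a_i$ be zero and $r$ be positive. We may assume that $m<s$. In this proof codewords are scaled to unit length. Call $x$ and $y$ \emph{neighbors} if $x=y$ or $x\cdot y=\alpha_i/n$ with $a_i\ne0$.

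\smallskip
\emph{Step 1: counting neighbors.} Fix $x\in C$ and $i$ with $a_i\ne0$, and put $t=\alpha_i/n$. If $t=-1$, at most one codeword $y$ has $x\cdot y=t$. Otherwise project these codewords to $x^\perp$ and normalize. An inner product $t'$ becomes $(t'-t^2)/(1-t^2)$. For large $n$ this is at most $-a_i^2/2$ whenever $t'=\alpha_j/n$ with $a_j\le0$. By Theorem~\ref{thm:BDKS}, every codeword has $O(n^r)$ neighbors.

Let $P(t)=\prod_{i:\,a_i=0}(t-\alpha_i/n)$ and $H=(P(x\cdot y))_{x,y\in C}$. This matrix has rank $O(n^m)$ and is supported on pairs of neighbors. Also $H(x,y)=(x\cdot y)^m+o(1)$ uniformly. Put $\Delta=n^{s-m}$. Since $\tr H^2\ge(\tr H)^2/\rank H$,
\begin{equation}\label{eq:edges}
N\Delta\lesssim\#\{\text{pairs of neighbors}\}.
\end{equation}
Hence $r=s-m$, which is the first claim. Now suppose that $2\le m<s$.

\smallskip
\emph{Step 2: the case when every nonzero $a_i$ equals $1$.} For large $n$, being neighbors is an equivalence relation, and $H$ is block diagonal. Consider a block of size $t$ and rank $\rho\ge1$. Its off-diagonal entries take at most $r$ values. These differ from the diagonal entry $P(1)$, because $P$ is increasing near $1$. Applying a polynomial of degree $r$ entrywise turns the block into the identity, so $t\le(\rho+1)^r$. Together with $t=O(n^r)$, this gives $t=O(\rho n^{r-1})$. Summing over the blocks gives $N=O(n^{s-1})$, a contradiction.

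\smallskip
\emph{Step 3: the case when some $a_i$ lies in $(0,1)$.} Fix a small $\varepsilon>0$ and then a large integer $L$. Choose $\Lambda$ with $\Delta\le\Lambda=O(\Delta)$ that exceeds all absolute row sums of $H$. Put
\[
Y=(I-H^2/\Lambda^2)^L,\qquad W=I-Y.
\]
The matrix $W$ is a polynomial in $H/\Lambda$ without constant term. So its entries are $O_L(1/\Delta)$ and its absolute row sums are $O_L(1)$. Moreover,
\[
|\tr(YHY)|\le\Lambda\rank H\cdot\max_{|t|\le1}|t|(1-t^2)^{2L}=O(N/\sqrt L).
\]
The diagonal entry of $YHY$ at $x$ is $e_x^2+o(1)$, where
\[
e_x=\Big\|x^{\otimes m}-\sum_yW(x,y)\,y^{\otimes m}\Big\| .
\]
Call $x$ \emph{good} if $e_x\le\varepsilon$. For large $n$, all but $O(\varepsilon^{-2}L^{-1/2}N)$ codewords are good.

Fix $u\in C$, and let $x$ be a good neighbor of $u$. Contracting with $u^{\otimes(m-1)}$ gives
\[
\Big\|(x\cdot u)^{m-1}x-\sum_yW(x,y)(y\cdot u)^{m-1}y\Big\|\le\varepsilon .
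\]
Since $m\ge2$, the words $y$ that are not neighbors of $u$ contribute $o(1)$ to the sum. Also $x\cdot u$ is bounded away from zero. So $x$ lies within $O(\varepsilon)$ of a vector $\sum b_yy$, where $y$ runs over the neighbors of $u$ and $b_y=O_L(1/\Delta)$. The constant in $O(\varepsilon)$ does not depend on $L$.

Let $S_u$ be spanned by the eigenvectors of $\Delta^{-1}\sum yy^{\top}$, summed over the same $y$, with eigenvalue above $\varepsilon_1^2$. This matrix has trace $O(1)$, so $\dim S_u=O(\varepsilon_1^{-2})$. Each vector $\sum b_yy$ as above lies within $\varepsilon_1(\Delta\sum b_y^2)^{1/2}=O_L(\varepsilon_1)$ of $S_u$. Take $\varepsilon_1$ small in terms of $L$ and $\varepsilon$. Then the good neighbors of $u$ lie within $O(\varepsilon)$ of the unit ball of $S_u$, so they split into $O_{L,\varepsilon}(1)$ classes of diameter $O(\varepsilon)$.

If $\varepsilon$ is small enough, only the distances with $a_i=1$ occur inside a class, and there are at most $r-1$ of these. By Theorem~\ref{thm:harm}, $u$ has $O_{L,\varepsilon}(n^{r-1})=o(\Delta)$ good neighbors. So the number of pairs of neighbors is $o(N\Delta)+O(\varepsilon^{-2}L^{-1/2}N\Delta)$. For large $L$ this contradicts \eqref{eq:edges}.
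\end{proof}

\subsection{The sum of the distances}

\begin{proposition}\label{prop:sum}
If $N>B(n,s)$ along the sequence, then $c_{s-1}$ is bounded below.
\end{proposition}

\begin{proof}
We may assume that $c_{s-1}=-b$ with $b\ge0$. Then $c_{s-2}>0$, since otherwise Theorem~\ref{thm:harm} gives $N\le\binom ns+O(n^{s-3})$. Thus
\[
q_s=1,\qquad q_{s-1}=-(1+b),\qquad q_{s-2}>0 .
\]
In particular $k=\max Z\le s-3$ and $z=O(n^{s-3})$. We may assume that $k$ is constant.

\smallskip
\emph{Step 1: a quadratic form of small rank.} Let $\mathcal I$ be the space of polynomials $g=g_s+g_{s-1}\in\cL_s\oplus\cL_{s-1}$ that vanish on $C$. Fix $i$ and write $g=g'+x_ig''$ with $g',g''\in\cV$. The polynomial $g'\pm g''$ vanishes on $C^\pm$. Therefore
\[
\sum_{j=s-2}^sq_j^{-1}(g'_j\pm g''_j)\in(V^\pm)^\perp .
\]
Pair these two vectors by $Q$. By Lemma~\ref{lem:split}(b), the resulting quadratic form
\[
g\mapsto\sum_{j=s-2}^sq_j^{-1}\big(\|g_j'\|^2-\|g''_j\|^2\big)
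\]
has rank at most $2z$ on $\mathcal I$. Summing over $i$, we find that the form
\[
\Omega(g)=\Omega_s\|g_s\|^2+\Omega_{s-1}\|g_{s-1}\|^2,\qquad\Omega_j=\frac{n-j}{q_j}-\frac j{q_{j-1}},
\]
has rank $O(n^{s-2})$ on $\mathcal I$. Here
\begin{equation}\label{eq:Omega}
\Omega_s=n-s+\frac s{1+b},\qquad-\Omega_{s-1}\ge\frac{n-s+1}{1+b}>0 .
\end{equation}

\smallskip
\emph{Step 2: the spectrum of $M=M_{s-1}$.} Consider those $p\in\cL_{s-1}$ for which $v=p|_C$ has $\hat v_j=0$ for all $j\le s-2$. They form a subspace of codimension $O(n^{s-2})$. For such $p$, \eqref{eq:key} and \eqref{eq:form} give
\[
g:=\hat v_s-(\lambda I+bM)p\in\mathcal I,\qquad\|\hat v_s\|^2=\langle p,(\lambda M+bM^2)p\rangle .
\]
So $\Omega(g)=\langle p,Xp\rangle$, where
\[
X=(\lambda I+bM)\big((\Omega_s+b\,\Omega_{s-1})M+\lambda\Omega_{s-1}I\big).
\]
By Step 1, $X$ has rank $O(n^{s-2})$. The first factor is invertible and $\lambda\Omega_{s-1}\ne0$. Hence $M$ has an eigenvalue $\theta>0$ of multiplicity $\binom n{s-1}-O(n^{s-2})$, and by \eqref{eq:Omega} it satisfies
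\[
\frac\lambda\theta=\frac{\Omega_s}{-\Omega_{s-1}}-b\le\frac{n-b}{n-s+1}.
\]
Apply Lemma~\ref{lem:low} to $\theta$ with $a=k+1$, and compare with Lemma~\ref{lem:pure}. This gives $\lambda/c_{k+1}\ge\theta(1-O(1/n))$, so
\begin{equation}\label{eq:ck}
0<c_k=c_{k+1}\le\big(1+O(1/n)\big)\frac{n-b}{n-s+1}.
\end{equation}

\smallskip
\emph{Step 3: conclusion.} By \eqref{eq:rec}, $n^{-j}P_j(nt)\to t^j$. So the coefficient of $t^j$ in $F_\infty(t)=\prod_i(t-a_i)$ is $\lim(s!/j!)\,c_jn^{j-s}$. By \eqref{eq:ck}, the coefficients of $t^k$ and $t^{k+1}$ vanish, so $0$ is a multiple root of $F_\infty^{(k)}$. By Rolle's theorem, a multiple root of the derivative of a real-rooted polynomial is a root of the polynomial itself. Hence $0$ is a root of $F_\infty$ of multiplicity at least $k+2$.

By Proposition~\ref{prop:macro}, all the $a_i$ vanish, and so $\lambda\to1$. Corollary~\ref{cor:trace} now gives $\|M_{k+1}-I\|_1=o(n^{k+1})$. Then Lemma~\ref{lem:pure} forces $c_{k+1}\to1$. Since $s!\,c_{k+1}$ is an integer, $c_{k+1}=1$ for large $n$. Finally, \eqref{eq:ck} gives $b=O(1)$.
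\end{proof}

Suppose that Theorem~\ref{thm:main} fails for some $s\ge4$. Then there is a sequence of $s$-codes with $N>B(n,s)$. By Proposition~\ref{prop:sum} and \eqref{eq:p1}, their distances add up to at least $sn/2-O(1)$. This contradicts Theorem~\ref{thm:sum}, which we prove next.

\section{Exceptional cases: A proof of Theorem \ref{thm:sum}}\label{sec:exc}

Suppose that Theorem~\ref{thm:sum} fails. We then have a sequence of codes with $N\ge\binom ns$ and $c_{s-1}$ bounded below. By Corollary~\ref{cor:trace}, $c_{s-1}=O(1)$. So $\sum a_i=0$ by \eqref{eq:p1}, and Proposition~\ref{prop:macro} shows that $\alpha_i=o(n)$ for all $i$. Taking logarithms in the formula for $\lambda$, we get
\begin{equation}\label{eq:delta}
\delta=O\Big(n^{-1}+n^{-2}\sum_i\alpha_i^2\Big)=o(1).
\end{equation}

\subsection{Bounding the inner products}
The next lemma transfers the trace norm bound of Corollary~\ref{cor:trace} to an unbalanced moment matrix. Its central step, inequality \eqref{eq:PT}, is an estimate for the partial transpose familiar from quantum information theory.

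\begin{lemma}\label{lem:nuclear}
$\|M_{s-2,s}\|_1=O(\delta n^{s-1})$.
\end{lemma}

\begin{proof}
Let $Y_j$ be the matrix with rows indexed by $j$-sets $S$ and columns by $(j+2)$-sets $T$, whose entry is $\mu(S\cup T)$ if $S\cap T=\emptyset$ and $0$ otherwise. Sort the entries of $M_{s-2,s}$ by the intersection of the two index sets. This gives
\[
\|M_{s-2,s}\|_1\le\sum_{j=0}^{s-2}n^{s-2-j}\|Y_j\|_1,
\]
so it suffices to show that $\|Y_j\|_1=O(\delta n^{j+1})$.

Partition the coordinates uniformly at random into classes $\Lambda_0,\Lambda_1,\Lambda_2$. Keep only those entries of $Y_j$ for which $S\subset\Lambda_0$ and $T=\{i\}\cup T'$ with $i\in\Lambda_1$ and $T'\subset\Lambda_2$. The resulting matrix has expectation $(j+2)3^{-2j-2}Y_j$. So it is enough to bound, for a fixed partition, the trace norm of the matrix $Y$ with rows $S$, columns $(i,T')$, and entries $\mu(S\cup\{i\}\cup T')$.

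Let $D=M_{j+1}-I$ and $\nu=\|D\|_1=O(\delta n^{j+1})$. Let $\mathcal A$ be the family of the sets $S\cup\{i\}$ above, and $\mathcal B$ the family of the sets $T'$. Regard vectors indexed by $\mathcal A$ as matrices with rows $S$ and columns $i$.

Let $D'=D[\mathcal A,\mathcal A]$ have eigenvalues $\sigma_l$ and orthonormal eigenvectors $u_l$. Put $\rho=\sum_l|\sigma_l|u_lu_l^\top$, a matrix indexed by the sets $S$. Then $\tr\rho=\|D'\|_1\le\nu$. The entry of $D'$ at $(S,i),(S',i')$ does not change when $i$ and $i'$ are interchanged. Hence every vector $q$ indexed by $\mathcal A$ satisfies
\begin{equation}\label{eq:PT}
\langle q,D'q\rangle=\sum_l\sigma_l\tr\big((q^\top u_l)^2\big)\le\sum_l|\sigma_l|\,\|q^\top u_l\|_F^2=\tr(q^\top\rho q).
\end{equation}
In other words, $D'\preceq\rho\otimes I$. Since $D\succeq-I$, we have $|D|\preceq D+2I$. Therefore $|D|[\mathcal A,\mathcal A]\preceq R\otimes I$, where $R=\rho+2I$.

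Write $D=|D|^{1/2}O|D|^{1/2}$ with $O$ orthogonal. Then $D[\mathcal A,\mathcal B]=E_1^\top OE_2$, where $E_1$ and $E_2$ consist of the columns of $|D|^{1/2}$ indexed by $\mathcal A$ and $\mathcal B$. The matrix $(R^{-1/2}\otimes I)E_1^\top$ is a contraction, and $\|E_2\|_F^2\le\nu$. As $Y$ and $D[\mathcal A,\mathcal B]$ have the same entries,
\[
\|R^{-1/2}Y\|_F=\big\|(R^{-1/2}\otimes I)D[\mathcal A,\mathcal B]\big\|_F\le\sqrt\nu .
\]
Consequently $\|Y\|_1\le\|R^{1/2}\|_F\sqrt\nu\le\sqrt{(\nu+2n^j)\nu}=O(\delta n^{j+1})$, where we used $\delta\ge1/n$.
\end{proof}

\begin{proposition}\label{prop:third}
The coefficient $c_{s-2}$ is bounded below. Consequently $\alpha_i=O(\sqrt n)$ for all $i$.
\end{proposition}

\begin{proof}
Suppose that $\gamma=-c_{s-2}\to+\infty$. By \eqref{eq:p2} and \eqref{eq:delta}, $\gamma=o(n^2)$ and $\delta n=O(1+\gamma/n)$. We choose a unit vector $p\in\cL_{s-2}$ such that
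\begin{gather*}
M_{j,s-2}\,p=0\quad(j\le s-3),\qquad\|M_{s-2}\,p\|\ge\tfrac12,\\
\|M_{s-1,s-2}\,p\|=O(\delta n),\qquad\|M_{s,s-2}\,p\|=O(\delta n).
\end{gather*}
This is possible by Corollary~\ref{cor:trace} and Lemma~\ref{lem:nuclear}. Indeed, the first two conditions hold on subspaces of codimension $o(n^{s-2})$. With suitable constants, each of the last two holds on a subspace of codimension at most $\frac14\binom n{s-2}$.

Applying \eqref{eq:form} to $u=v=p|_C$, we obtain
\[
\gamma\|M_{s-2}\,p\|^2\le\|M_{s,s-2}\,p\|^2+|c_{s-1}|\,\|M_{s-1,s-2}\,p\|^2 .
\]
So $\gamma=O(1+\gamma^2/n^2)=O(1)+o(\gamma)$, a contradiction. The second claim follows from \eqref{eq:p2}.
\end{proof}

\subsection{Approximation by Hermite zeros}
Let $\He_j$ be the monic Hermite polynomials, defined by $\He_{j+1}(\xi)=\xi\He_j(\xi)-j\He_{j-1}(\xi)$. Let $\xi_1>\dots>\xi_s$ be the zeros of $\He_s$, so that $\xi_{s+1-i}=-\xi_i$. By \eqref{eq:rec},
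\begin{equation}\label{eq:KH}
n^{-j/2}P_j(\sqrt n\,\xi)=\He_j(\xi)+O(1/n)
\end{equation}
coefficientwise. Put
\[
h_j=\binom nj^{-1/2}K_j,\qquad\tilde c_j=c_j\binom nj^{1/2}\binom ns^{-1/2}.
\]
Proposition~\ref{prop:third} and \eqref{eq:KH} show that all the $\tilde c_j$ are bounded.

\begin{lemma}\label{lem:coeff}
Let $j<s$. Then $\tilde c_j=O(n^{-1/2})$ if $s-j$ is odd, and $\tilde c_j=O(n^{-1})$ if $s-j$ is even.
\end{lemma}

\begin{proof}
Let $\EE$ denote the average of a function of $x\cdot y$ over all $(x,y)\in C^2$. Put
\[
\beta_l=\EE h_l=\binom nl^{-1/2}\sum_{|U|=l}\mu(U)^2\ge0 .
\]
Counting the ways to write an $l$-set as $S\triangle T$ with $|S|=a$ and $|T|=b$, we obtain
\begin{equation}\label{eq:lin}
\frac{\tr(G_aG_b)}{\binom na^{1/2}\binom nb^{1/2}}=\EE[h_ah_b]=\sum_l\omega_{abl}\,\beta_l .
\end{equation}
Here $l$ runs over $|a-b|,|a-b|+2,\dots,a+b$. Each $\omega_{abl}$ tends to a positive limit, and $\omega_{aa0}=\beta_0=1$. For $a\le s$ we have $\EE h_a^2=O(1)$: the values $h_a(\alpha_i)$ are bounded, and the pairs $x=y$ contribute $\binom na/N\le1$.

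Multiplying \eqref{eq:key} by $G_a$ and taking traces gives
\begin{equation}\label{eq:LP}
\tilde c_a+\sum_{j=0}^s\tilde c_j\sum_{l\ge1}\omega_{ajl}\,\beta_l=O\big(n^{(a-s)/2}\big)\qquad(a<s).
\end{equation}
So our task is to bound $\beta_1,\dots,\beta_{2s-1}$.

\smallskip
\emph{Step 1: large eigenvalues.} Put $\eta=n^{-1}+n^{-1/2}|\tilde c_{s-3}|$, so that $\eta=O(n^{-1/2})$. By \eqref{eq:key},
\[
G_s\preceq\lambda I+|c_{s-1}|G_{s-1}+E,\qquad E=\sum_{j\le s-2}\max(-c_j,0)\,G_j .
\]
By Proposition~\ref{prop:third} and the bounds $c_j=O(n^{(s-j)/2})$, we have $\tr E=O(\eta n^{s-1})$. Thus for all $\tau\ge0$,
\begin{equation}\label{eq:up}
w_s(\lambda+|c_{s-1}|\tau)\le|c_{s-1}|\,w_{s-1}(\tau)+O(\eta n^{s-1}).
\end{equation}
Start from $w_{s-1}(0)=\binom n{s-1}$, and apply \eqref{eq:up}, then Lemma~\ref{lem:high}, then \eqref{eq:up} again. For suitable constants $\tau_1,\tau_2,\tau_3$ this gives in turn
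\[
w_s(\tau_1)=O(n^{s-1}),\qquad w_{s-1}(\tau_2)=O(n^{s-2}),\qquad w_s(\tau_3)=O(\eta n^{s-1}).
\]
By Lemma~\ref{lem:high} once more, there is a constant $\tau\ge\max(1,\lambda)$ such that the matrices $O_a=(G_a-\tau I)_+$ satisfy $\tr O_a=O(\eta n^{a-1})$ for all $a\le s$.

Put $x_a=\|O_a\|_F^2/\binom na$. We have $\|O_a\|_F\le\|M_a-I\|_F$, and also $\|O_s\|_F\le\|G_s-\lambda I\|_F$. By \eqref{eq:lin} and \eqref{eq:key}, it follows that
\begin{equation}\label{eq:x}
x_0=0,\qquad x_a\lesssim\beta_2+\beta_4+\dots+\beta_{2a},\qquad x_s\lesssim\sum_{j<s}\tilde c_j^{\,2}.
\end{equation}
Since $G_a\preceq\tau I+O_a$ for every $a$,
\[
\tr(G_aG_b)\le\tau\tr G_a+\tau\tr O_b+\|O_a\|_F\|O_b\|_F .
\]
Use this in \eqref{eq:lin} with $(a,b)=(t-1,t+1)$ and with $(a,b)=(t,t+1)$. We get
\begin{align}
\beta_{2t}&\lesssim\eta+\sqrt{x_{t-1}x_{t+1}}&&(1\le t<s),\label{eq:even}\\
\beta_{2t+1}&\lesssim n^{-1/2}+\sqrt{x_tx_{t+1}}&&(0\le t<s).\label{eq:odd}
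\end{align}

\smallskip
\emph{Step 2: bootstrapping.} Put $y_t=\eta+\beta_2+\beta_4+\dots+\beta_{2t}$ for $0\le t<s$, and put $y_s=y_{s-1}+x_s$. This sequence is nondecreasing, $y_s=O(1)$, and $x_t\lesssim y_t$. By \eqref{eq:even}, $y_t\lesssim\sqrt{y_{t-1}y_{t+1}}$ for $1\le t<s$. So each ratio $y_t/y_{t-1}$ is at most a constant times the next one. Writing $y=y_{s-1}$ and multiplying these ratios, we find
\begin{equation}\label{eq:ratio}
y/\eta\lesssim(y_s/y)^{s-1}.
\end{equation}

Since $1/n\le y=O(1)$, inequality \eqref{eq:odd} shows that $\beta_l\lesssim\sqrt y$ for all $1\le l\le2s-1$. Then \eqref{eq:LP} gives $|\tilde c_a|\lesssim\sqrt y$ for $a<s$, and \eqref{eq:x} gives $y_s\lesssim y$. By \eqref{eq:ratio}, we conclude that $y_s\lesssim\eta\lesssim n^{-1/2}$.

Returning to \eqref{eq:odd} and \eqref{eq:LP}, we now get $\beta_l=O(n^{-1/2})$ for $1\le l\le2s-1$ and $\tilde c_a=O(n^{-1/2})$ for $a<s$. Hence $\eta=O(1/n)$, and so $\beta_l=O(1/n)$ for even $l$ with $2\le l\le2s-2$.

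Finally, let $s-a\ge2$ be even and consider \eqref{eq:LP}. The terms with $j\equiv s\pmod2$ involve only even $l\le2s-2$. In the other terms, both $\tilde c_j$ and $\beta_l$ are $O(n^{-1/2})$. So $\tilde c_a=O(1/n)$.
\end{proof}

\begin{proposition}\label{prop:hermite}
We have $c_{s-2}=O(1)$. The integers $X_i=(\alpha_i-\alpha_{s+1-i})/2$ and $u_i=(\alpha_i+\alpha_{s+1-i})/2$ satisfy
\[
X_i=\xi_i\sqrt n+O(n^{-1/2}),\qquad u_i=O(1).
\]
\end{proposition}

\begin{proof}
The first claim is the case $j=s-2$ of Lemma~\ref{lem:coeff}. By that lemma and \eqref{eq:KH},
\[
n^{-s/2}F(\sqrt n\,\xi)=\He_s(\xi)+n^{-1/2}R(\xi)+O(1/n),
\]
where $R$ has bounded coefficients and the parity of $s-1$. The zeros of $\He_s$ are simple, so
\[
\alpha_i=\xi_i\sqrt n-\frac{R(\xi_i)}{\He_s'(\xi_i)}+O(n^{-1/2}).
\]
The function $R/\He'_s$ is even, so the middle term cancels in $X_i$.
\end{proof}

\subsection{The case $s\ge6$}

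\begin{theorem}[Schmidt \cite{Sch70}]\label{thm:schmidt}
Let $\vartheta_1,\vartheta_2$ be real algebraic numbers such that $1,\vartheta_1,\vartheta_2$ are linearly independent over $\QQ$, and let $\varepsilon>0$. Then there are only finitely many positive integers $q$ for which both $q\vartheta_1$ and $q\vartheta_2$ lie within $q^{-1/2-\varepsilon}$ of an integer.
\end{theorem}

The next lemma uses Schur's $p$-adic approach to Hermite polynomials \cite{Sch31}.

\begin{lemma}\label{lem:indep}
For $s\ge6$, three of the positive zeros of $\He_s$ are linearly independent over $\QQ$.
\end{lemma}

\begin{proof}
Otherwise the zeros span a rational vector space of dimension at most two. The Galois group $\Gamma$ of $\He_s$ acts faithfully on this space, so its elements have order $1,2,3,4$, or $6$.

Let $p>s/2$ be the largest prime not exceeding $s$. For $i=s-2j$, the coefficient of $\xi^i$ in $\He_s$ is $\pm s!/(i!\,j!\,2^j)$. Its $p$-adic valuation is $1$ if $i<p$ and $0$ if $i\ge p$. By the Newton polygon, some zero has valuation $1/e$, where $e=p+1$ for even $s$ and $e=p-1$ for odd $s$. Since $e$ is prime to $p$ and the tame inertia group is cyclic, $\Gamma$ contains an element $g$ whose order is divisible by $e$.

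We have $e>6$ unless $s\in\{6,7,9\}$, and $e=6$ in these three cases. There $g$ has order $6$ and satisfies $g^2-g+1=0$. So the nonzero zeros fall into six-element orbits $\{\pm a,\pm b,\pm(a+b)\}$. This is impossible for $s=9$, where there are eight nonzero zeros. Such an orbit is the zero set of a polynomial of the form $\xi^6-w\xi^4+\frac{w^2}4\xi^2-w'$. Neither
\[
\He_6=\xi^6-15\xi^4+45\xi^2-15\quad\text{nor}\quad\He_7/\xi=\xi^6-21\xi^4+105\xi^2-105
\]
has this form.
\end{proof}

Let $\xi_i,\xi_j,\xi_l$ be three zeros as in Lemma~\ref{lem:indep}, and put $q=X_i$. By Proposition~\ref{prop:hermite}, $q\to\infty$ and
\[
q\,\xi_j/\xi_i-X_j=O(1/q),\qquad q\,\xi_l/\xi_i-X_l=O(1/q).
\]
This contradicts Theorem~\ref{thm:schmidt} and proves Theorem~\ref{thm:sum} for $s\ge6$.

\subsection{The cases $s=4$ and $s=5$}
Here there are only two positive zeros, and we use Lemma~\ref{lem:LRS} to place the pairs $(X_1,X_2)$ on a curve.

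\begin{theorem}[Siegel \cite{Sie29}; see also \cite{CZ02}]\label{thm:siegel}
An absolutely irreducible affine plane curve over $\QQ$ with at least three points at infinity has only finitely many integer points.
\end{theorem}

Pass to a subsequence on which the integers $u_i$ and the coefficients $c_{s-1},c_{s-2}$ are constant. By \eqref{eq:p2},
\begin{equation}\label{eq:n}
X_1^2+X_2^2=\binom s2n+\text{const}.
\end{equation}
So we may regard $n$ as a polynomial in $X_1,X_2$ with rational coefficients. Its leading form is $n_*=(X_1^2+X_2^2)/\binom s2$. Put $F_i(t)=(t-u_i)^2-X_i^2$ for $i=1,2$. By Proposition~\ref{prop:hermite}, $X_i^2=\xi_i^2n+O(1)$.

\smallskip
Let $s=4$. Then $F=F_1F_2$ and $\xi_{1,2}^2=3\pm\sqrt6$. The integer $\ell=\ell_2+\ell_3$ is the value at $t=n$ of $F_1(t)J(t)$, where $J$ is the polynomial of degree at most one with $F_1J\equiv1\pmod{F_2}$. Put $w=u_2-u_1$ and $E=X_1^2-X_2^2-w^2$. Then $F_1\equiv-E+2w(t-u_2)\pmod{F_2}$, so
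\[
\ell=-\frac{F_1(n)\,\big(E+2w(n-u_2)\big)}{E^2-4w^2X_2^2}.
\]
Since $E=2\sqrt6\,n+O(1)$, we have $F_1(n)/(E^2-4w^2X_2^2)=\frac1{24}+O(1/n)$. Hence the integer $24\ell+E+2wn$ is bounded. As a rational function of $X_1,X_2$, the quantity $\ell$ is not a polynomial, because the leading form $(X_1^2-X_2^2)^2$ of its denominator does not divide $n_*^2(X_1^2-X_2^2+2wn_*)$.

\smallskip
Let $s=5$. Then $F=(t-u_3)F_1F_2$ and $\xi_{1,2}^2=5\pm\sqrt{10}$. Consider the integer
\[
\ell=\ell_3=\frac{F_1(n)F_2(n)}{V},\qquad V=F_1(u_3)F_2(u_3).
\]
Here $V=15n^2+O(n)$. By \eqref{eq:n}, the numerator is $n^4+wn^3+O(n^2)$ with $w=-2u_1-2u_2-10$. Therefore
\[
\ell=\frac{n^2+wn}{15}-\frac{V-15n^2}{225}+O(1),
\]
and the integer $225\ell-30n^2-15wn+V$ is bounded. Again $\ell$ is not a polynomial in $X_1,X_2$, because $X_1^2X_2^2$ does not divide $n_*^4$.

\smallskip
In both cases the bounded integer is constant on a subsequence. On that subsequence $\ell$ agrees with a fixed polynomial in $X_1,X_2$, although the two differ as rational functions. So infinitely many of the integer points $(X_1,X_2)$ lie on one plane curve over $\QQ$. We may take this curve to be irreducible over $\QQ$. It is then absolutely irreducible, since it has infinitely many rational points.

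The ratio $X_1/X_2$ tends to $\xi_1/\xi_2$, which equals $\sqrt3+\sqrt2$ for $s=4$ and $(\sqrt{15}+\sqrt6)/3$ for $s=5$. Both numbers have degree four over $\QQ$. So the curve has at least four points at infinity, contrary to Theorem~\ref{thm:siegel}. This completes the proof of Theorem~\ref{thm:sum}, and with it the proof of Theorem~\ref{thm:main}.\qed

\end{document}
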